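\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\FPV}{\mathcal{F}_{\mathrm{PV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
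\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Borel summability of regularised QED]{Dirac's vacuum in a quantised field: Borel summability of Pauli-Villars regularised QED with massless photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Pauli-Villars regularised free energy of Dirac's vacuum in a classical field is the first term of the loop expansion of quantum electrodynamics. We show that the whole expansion can be summed and that it determines the theory. We couple the Dirac field in four dimensions to a quantised massless photon field with a smooth ultraviolet form factor, and construct the infinite-volume limit for small charge. The vacuum amplitude in an arbitrary square-integrable external field, and all the photon Schwinger functions, are the Borel sums of their perturbation series in the fine structure constant. The ultraviolet cut-offs are fixed but arbitrary, and there is no infrared cut-off. The result holds for the full regularised theory at zero temperature, and for the model without electrostatic potential at positive temperature. In both cases the photon stays massless. The proof uses no renormalisation group. It rests on a positivity principle for even perturbations of Gaussian measures, which requires no decay of the covariance.
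\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An electromagnetic field polarises the Dirac sea, and the resulting corrections to Maxwell's equations are encoded in an effective action. For constant fields this action was computed by Heisenberg and Euler \cite{HE} and, at positive temperature, by Dittrich \cite{Dit}. Its mathematical theory is recent. Gravejat, Hainzl, Lewin and S\'er\'e \cite{GHLS} constructed the vacuum energy in static fields with the regularisation of Pauli and Villars \cite{PV}, and the magnetic Euler-Heisenberg formula was derived from it in \cite{GLS}. Morellini \cite{Mor} constructed the corresponding free energy $\FPV(A,\beta)$ and obtained Dittrich's formula in the limit of slowly varying fields. Borrelli and Morellini \cite{BM} then included an electrostatic potential in the definition of the free energy.

In all these works the electromagnetic field is classical. This is the one-loop approximation of quantum electrodynamics (QED). If $\Gamma$ denotes the one-loop Euclidean action, the free energy of QED itself is formally given by
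\begin{equation}\label{eq:formal}
e^{-\beta\mathcal F_\lambda(A,\beta)}=\frac{\int e^{-\Gamma(A+a)}\,e^{-\frac1{2\lambda}\int|\dd a|^2}\,\mathcal Da}{\int e^{-\Gamma(a)}\,e^{-\frac1{2\lambda}\int|\dd a|^2}\,\mathcal Da},
\end{equation}
where $\lambda=4\pi e^2$ and $e^2$ is the bare fine structure constant. Expanding in $\lambda$ gives the loop expansion. Its second term was computed for constant fields by Ritus \cite{Rit}. The higher terms matter even qualitatively: Gies \cite{Gie} found that at low temperature the two-loop thermal correction dominates Dittrich's.

One would like to know whether this expansion determines \eqref{eq:formal}. Dyson \cite{Dys} argued in 1952 that it should diverge, and an asymptotic series alone does not determine a function. The accepted substitute for convergence is Borel summability. It was proved for $\varphi^4_2$ in \cite{EMS}, for $\varphi^4_3$ in \cite{MS}, and for the massless $\varphi^4_4$ model with an ultraviolet cut-off by Feldman, Magnen, Rivasseau and S\'en\'eor \cite{FMRS}. Four-dimensional QED, like $\varphi^4_4$, is not expected to survive the removal of the ultraviolet cut-off. The natural question is therefore the analogue of \cite{FMRS}: fixed ultraviolet cut-off, massless photon and infinite volume.

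The closest earlier results are the following. Feldman, Hurd, Rosen and Wright \cite{FHRW} proved that the renormalised series of QED is locally Borel summable. This is a bound on the coefficients and does not relate them to a non-perturbative quantity. Dimock \cite{Dim} and Dimock and Hurd \cite{DH} treated the infrared problem non-perturbatively. In \cite{DH} it is shown, with an ultraviolet cut-off and a large fermion mass, that the renormalisation group flows to a free photon field. These works are related to the analysis of the dipole gas in \cite{GK,BY}; Borel summability for a hierarchical $(\nabla\varphi)^4$ model is in \cite{GKT}. A forest expansion for QED with a proper-time cut-off is discussed in \cite{Bak}. To our knowledge, Borel summability has not been established for four-dimensional QED with massless photons in infinite volume. There are two obstacles. The covariance of the free field strength decays like $|x|^{-4}$, which is not integrable, so ordinary cluster expansions fail. Moreover, $\lambda$ has to range over a disc tangent to the imaginary axis, where the Gaussian weight oscillates strongly.

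The purpose of this paper is to answer the question positively. We keep exactly the Pauli-Villars action of \cite{GHLS,Mor} and give the photon a smooth form factor. We prove that \eqref{eq:formal} has an infinite-volume limit, which is the Borel sum of its perturbation series on a disc independent of the external field. The same holds for all the photon Schwinger functions. There is no restriction on the ratio of the cut-offs to the electron mass, although the radius of the disc depends on it.

The model and the results are presented in Section~\ref{sec:model}. In Section~\ref{sec:local} we write $\Gamma$ as a sum of local functions of the field strength. We use finite propagation speed, as in \cite{CGT}, to produce an expansion over paths in the spirit of \cite{Bal}, and then fix the gauge scale by scale.

Section~\ref{sec:bounds} contains the main idea. By charge conjugation $\Gamma$ is even, and this allows us to write $e^{-\Gamma}$ as a complex superposition of \emph{centred} Gaussian functions. The photon field can then be integrated out exactly. We show that the remaining complex average preserves the class of holomorphic functions with positive real part, so that it obeys the same bound as a probability measure. Only the operator norm of the photon covariance enters. Superpositions of Gaussians also underlie the loop vertex expansion \cite{Riv} and, with positive weights, the work \cite{BS} on gradient fields. Our induction is modelled on Dobrushin's \cite{Dob}, and the use of a cone of functions is related to the arguments in \cite{Bar}.

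In Section~\ref{sec:limit} we take the infinite-volume limit. The uniform estimates reduce this to a statement about single Feynman graphs. We bound these by operator norms, an idea which appears in \cite{MiS}.

\section{Derivation of the model and main results}\label{sec:model}

We choose units in which $\hbar$, $c$ and the electron mass are equal to one. We fix Pauli-Villars masses $1=m_0<m_1<m_2$ and coefficients such that
\begin{equation}\label{eq:PV}
c_0=1,\qquad \sum_{j=0}^2c_j=\sum_{j=0}^2c_jm_j^2=0 .
\end{equation}
We also fix an arbitrary $\beta_0>0$ and consider inverse temperatures $\beta\in[\beta_0,\infty]$. Euclidean space-time is $\M=(\R/\beta\Z)\times\R^3$, or $\M=\R^4$ if $\beta=\infty$. Let $\gamma_0,\dots,\gamma_3$ be Hermitian $4\times4$ matrices with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}$. The operator
\[
\cD_A=\sum_{\mu=0}^3\gamma_\mu(-i\partial_\mu-A_\mu)
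\]
acts on square-integrable spinors, which are antiperiodic in time if $\beta<\infty$. The charge is absorbed in $A$. For $A\in C_c^\infty(\M,\R^4)$ the regularised fermion determinant is $e^{-\Gamma(A)}$, where
\begin{equation}\label{eq:Gamma}
\Gamma(A)=\tr\big[g(\cD_A)-g(\cD_0)\big],\qquad g(s)=-\frac12\sum_{j=0}^2c_j\log(s^2+m_j^2).
\end{equation}
We check in Section~\ref{sec:local} that the trace exists and is gauge invariant.

Suppose that $\beta<\infty$ and that $A$ is static with $A_0=0$. Let $D_m^A=\sum_{j=1}^3\gamma_j(-i\partial_j-A_j)+m\gamma_0$. Then $\cD_A^2+m^2=-\partial_0^2+(D^A_m)^2$. We sum over the frequencies $\omega_k=(2k-1)\pi/\beta$ using $\prod_{k\in\Z}(1+s^2/\omega_k^2)=\cosh^2(\beta s/2)$, and find
\[
\Gamma(A)=\tr\sum_{j=0}^2c_j\Big(\log2\cosh\frac{\beta D^0_{m_j}}2-\log2\cosh\frac{\beta D^A_{m_j}}2\Big)=\beta\,\FPV(A,\beta).
\]
Thus \eqref{eq:Gamma} extends the free energy of \cite{Mor} to fields depending on imaginary time.

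We now quantise the field. A potential $a\in C_c^\infty(\M,\R^4)$ is called \emph{admissible} if $\beta=\infty$, or if $\beta<\infty$ and $a_0=0$. So there is no restriction at zero temperature, whereas at positive temperature the electrostatic potential is switched off, as in \cite{Mor}. The field strength $F=\dd a$ has components $F_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$. Let $\cH$ be the real Hilbert space obtained by completing these field strengths in the norm $\|F\|^2=\sum_{\mu<\nu}\int_\M F_{\mu\nu}^2$. We fix a form factor $\chi\in C_c^\infty(\R^4,\R)$ with $\int\chi=1$, and set
\begin{equation}\label{eq:V}
V(\dd a)=\Gamma(\chi*a).
\end{equation}
The form factor damps the photon propagator at large momenta and leaves its pole unchanged. By Proposition~\ref{prop:local} below, $V$ extends continuously to $\cH$, and $|V(F)|\le C\|F\|^2$.

For a finite-dimensional subspace $E\subset\cH$, with orthogonal projection $P_E$, and for $\Re\lambda^{-1}$ large enough, we define
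\[
\dd\mu_{E,\lambda}(f)=(2\pi\lambda)^{-\frac12\dim E}e^{-\|f\|^2/2\lambda}\,\dd f,\qquad
Z_E(\lambda,F)=\int_Ee^{-V(F+f)}\,\dd\mu_{E,\lambda}(f).
\]
The vacuum amplitude in the external field $F\in\cH$ and the photon Schwinger functions are
\[
\cS_E(\lambda,F)=\frac{Z_E(\lambda,F)}{Z_E(\lambda,0)},\qquad
\cG_{E,q}(\lambda,h)=\frac1{Z_E(\lambda,0)}\int_E\langle h,f\rangle^{2q}e^{-V(f)}\,\dd\mu_{E,\lambda}(f),
\]
with $h\in\cH$ and $q\ge1$. The odd moments vanish, and mixed moments follow by polarisation. We let $P_E$ converge strongly to a projection $P$. The main case is $P=1$, in which all the photon modes in infinite volume are quantised. One may also keep only the transverse photons.

To state the results, let $\DD_R=\{\lambda\in\C:\Re\lambda^{-1}>R^{-1}\}$ be the open disc with diameter $(0,R)$. We denote by $\fB_R(\kappa,\sigma)$ the set of holomorphic functions $u$ on $\DD_R$ for which there are coefficients $u_k$ such that
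\begin{equation}\label{eq:Gevrey}
\Big|u(\lambda)-\sum_{k<n}u_k\lambda^k\Big|\le\kappa\,\sigma^n\,n!\,|\lambda|^n\qquad(\lambda\in\DD_R,\ n\ge0).
\end{equation}
The Nevanlinna-Sokal theorem \cite{Sok} states that such a function is the \emph{Borel sum} of its series. This means that $\widehat u(t)=\sum_ku_kt^k/k!$ converges for $|t|<1/\sigma$, that it extends holomorphically to $\{\dist(t,\R_+)<1/\sigma\}$, and that
\begin{equation}\label{eq:Borel}
u(\lambda)=\frac1\lambda\int_0^\infty e^{-t/\lambda}\,\widehat u(t)\,\dd t\qquad(\lambda\in\DD_R),
\end{equation}
with an absolutely convergent integral.

\begin{thm}[Construction and Borel summability]\label{thm:1}
There are $R,K>0$, depending only on $m_1,m_2,\chi$ and $\beta_0$, such that the following holds for all $\beta\in[\beta_0,\infty]$.
\begin{itemize}
\item[(i)] For every finite-dimensional $E\subset\cH$, the function $Z_E(\cdot,0)$ has no zero in $\DD_R$.
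\item[(ii)] If $P_{E_N}\to P$ strongly, then for all $F,h\in\cH$ and $q\ge1$ the limits
\[
\cS(\lambda,F)=\lim_{N\to\infty}\cS_{E_N}(\lambda,F),\qquad\cG_q(\lambda,h)=\lim_{N\to\infty}\cG_{E_N,q}(\lambda,h)
\]
exist locally uniformly on $\DD_R$. They depend on the sequence $(E_N)$ only through $P$.
\item[(iii)] Each coefficient of the perturbation series of $\cS_{E_N}$ and $\cG_{E_N,q}$ converges. With the limiting coefficients,
\[
\cS(\cdot,F)\in\fB_R\big(Ke^{K\|F\|^2},K(1+\|F\|^2)\big),\qquad
\cG_q(\cdot,h)\in\fB_R\big(K^qq!\,\|Ph\|^{2q},K\big).
\]
In particular, $\cS(\cdot,F)$ and $\cG_q(\cdot,h)$ are the Borel sums of their perturbation series on all of $\DD_R$.
\end{itemize}
\end{thm}

For physical values of the charge we obtain a random field, and the uniformity in $h$ gives information at all momenta.

\begin{thm}[The interacting photon field is massless]\label{thm:2}
The constants in Theorem~\ref{thm:1} can be chosen so that the following holds for $0<\lambda<R$. Under the probability measures $Z_{E_N}(\lambda,0)^{-1}e^{-V}\dd\mu_{E_N,\lambda}$, the variables $\langle h,f\rangle$ converge jointly in law to a linear random field $(\mathsf F(h))_{h\in\cH}$, with
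\begin{equation}\label{eq:Laplace}
\mathbb E\,e^{\mathsf F(h)}=e^{\lambda\|Ph\|^2/2}\,\cS(\lambda,\lambda Ph),\qquad\mathbb E\,\mathsf F(h)^{2q}=\cG_q(\lambda,h).
\end{equation}
Moreover,
\begin{gather}
\big|\mathbb E\,\mathsf F(h)^2-\lambda\|Ph\|^2+\lambda^2V''(0)[Ph,Ph]\big|\le K\lambda^3\|Ph\|^2,\label{eq:two}\\
\tfrac12\lambda\|Ph\|^2\le\mathbb E\,\mathsf F(h)^2\le2\lambda\|Ph\|^2.\label{eq:massless}
\end{gather}
\end{thm}

For $P=1$ the limit is translation invariant, by the uniqueness in Theorem~\ref{thm:1}(ii). Estimate \eqref{eq:massless} then says that the covariance of the field strength is comparable to the free one at every momentum. A photon mass, or a screening of static magnetic fields at positive temperature, would make it tend to zero at small momenta. In \eqref{eq:two}, $V''(0)$ is the one-loop vacuum polarisation, whose static magnetic part is studied in \cite{GHLS,Mor}.

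\begin{rmk}[The free energy to all loops]
Let $\beta<\infty$, $P=1$, and let $A$ be a static potential in Coulomb gauge with $A\in L^6(\R^3)$ and $\operatorname{curl}A\in L^2(\R^3)$. Then $\dd A\in\cH$, and $\cS(\lambda,\dd A)>0$ for $0<\lambda<R$ by \eqref{eq:Laplace}. The rigorous version of \eqref{eq:formal} is
\[
\mathcal F_\lambda(A,\beta)=-\beta^{-1}\log\cS(\lambda,\dd A),\qquad\lim_{\lambda\downarrow0}\mathcal F_\lambda(A,\beta)=\FPV(\chi*A,\beta).
\]
By \eqref{eq:Borel}, Feynman graphs determine $\mathcal F_\lambda$ for all $0<\lambda<R$, however strong the field is.

The series of $\mathcal F_\lambda$ itself is Borel summable on a smaller disc, which depends on $\|\dd A\|$. Indeed, $u=e^{V(\dd A)}\cS(\cdot,\dd A)-1$ has $u_0=0$, so it lies in $\fB_{R'}(1/6,\sigma')$ for small $R'$ and large $\sigma'$. Since $\sum_{k\le n}k!(n-k)!\le3\,n!$, we get $u^k\in\fB_{R'}(2^{-k},\sigma')$, and the series of $\log(1+u)$ can be summed.
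\end{rmk}

\begin{rmk}[Scope]
The radius $R$ depends on the ultraviolet cut-offs, which we do not remove. The restriction $a_0=0$ at positive temperature is expected to be necessary, because Debye screening produces odd powers of $e$ \cite{KG}. We do not study charged fields, nor the limit of slowly varying fields at $\lambda>0$.
\end{rmk}

Both theorems follow from a general result on Gaussian integrals. Let $I$ be a countable set of \emph{sites}, and let $J=I\times\{1,2,\dots\}$. For $j=(i,p)\in J$ we write $p_j=p$. The letters $X,Y$ denote finite non-empty subsets of $I$, and $J_X$ is the set of indices $(i,p)$ with $i\in X$. For $\xi\in\ell^2(J,\C)$ we put
\[
|\xi|_X=\sup_{j\in J_X}p_j^{-2}|\xi_j| .
\]

\begin{defn}\label{def:local}
A function $W=\sum_XW_X$ is a \emph{$(\delta,v)$-interaction} if each $W_X$ depends only on $(\xi_j)_{j\in J_X}$, is even and holomorphic on $\{\xi\in\ell^2(J,\C):|\Im\xi|_X<\delta\}$, and satisfies there
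\[
|W_X(\xi)|\le v_X^2\,|\xi|_X^2,\qquad\text{where }v_X\ge0\text{ and }\sup_{i\in I}\sum_{X\ni i}v_Xe^{3|X|}\le v .
\]
\end{defn}

Such a $W$ satisfies $\sum_X|W_X(\xi)|\le v^2\|\xi\|^2$ on $\{\|\Im\xi\|<\delta\}$, and is holomorphic there.

\begin{thm}\label{thm:3}
Let $\cH$ be a real Hilbert space, $L:\cH\to\ell^2(J,\R)$ a linear map with $\|L\|\le1$, and $W$ a $(\delta,v)$-interaction such that $V=W\circ L$ is real. Then the conclusions of Theorems~\ref{thm:1} and~\ref{thm:2} hold, with $R$ and $K$ depending only on $\delta$ and $v$.
\end{thm}

No decay of the covariance $LPL^*$ is assumed. Theorems~\ref{thm:1} and~\ref{thm:2} follow from Theorem~\ref{thm:3} and the next statement.

\begin{prop}\label{prop:local}
There are a countable set $I$, a linear map $L:\cH\to\ell^2(J,\R)$ with $\|L\|\le1$, and a $(\delta,v)$-interaction $W$ such that $\Gamma(\chi*a)=W(L\,\dd a)$ for all admissible $a$. The numbers $\delta>0$ and $v<\infty$ depend only on $m_1,m_2,\chi$ and $\beta_0$.
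\end{prop}

\section{Localisation of the Pauli-Villars action: proof of Proposition~\ref{prop:local}}\label{sec:local}

We write $\B(x,s)$ for open balls. We take a length $r\ge1$ such that $\operatorname{supp}\chi\subset\B(0,r)$; it will also be larger than an absolute constant. In this section $C_0$ denotes absolute constants, and $C$ denotes constants depending only on $m_1,m_2,\chi,\beta_0$ and $r$.

For $k\ge0$ let $r_k=2^kr$, and let $\mathcal N_k$ be a maximal $r_k$-separated subset of $\M$. Lifting to $\R^4$ shows that a ball of radius $sr_k$ contains at most $(2s+1)^4$ points of $\mathcal N_k$. We partition $\M$ into measurable cells $Q_x\subset\B(x,r)$, $x\in\mathcal N_0$.

\subsection{Local trace estimates}
We allow complex potentials with $\|A\|_{C^1}=\|A\|_\infty+\|\nabla A\|_\infty<\infty$. The operator $\cD_A$ is a bounded perturbation of the self-adjoint operator $\cD_{\Re A}$, and
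\begin{equation}\label{eq:group}
U_A(t)=e^{it\cD_A},\qquad\|U_A(t)\|\le e^{|t|\,\|\Im A\|_\infty}.
\end{equation}
The free group propagates with unit speed. The Dyson series shows that the same is true of $U_A$, that $U_A(t)$ is holomorphic in $A$, and that $\one_QU_A(t)$ depends only on the values of $A$ within distance $|t|$ of $Q$. For $\varphi\in C_c^\infty(\R)$ we set $\varphi[A]=\int\varphi(t)U_A(t)\,\dd t$. Schatten norms are denoted by $\|\cdot\|_p$.

\begin{lem}\label{lem:trace}
If $\tau\ge1$ and $\|\Im A\|_\infty\le\tau/2$, then
\[
\|\one_{Q_x}\varphi[A]\|_1\le C\big(1+\tau^{-4}\|\nabla A\|_\infty^2\big)\sum_{l=0}^5\tau^{4-l}\int|\varphi^{(l)}(t)|\,e^{\tau|t|/2}\,\dd t .
\]
\end{lem}

\begin{proof}
Put $N=\|\nabla A\|_\infty$, $\eta=\tau^{-1}+\tau^{-5}N^2$ and $\cR=(\cD_A+i\tau)^{-1}$. Let $\B$ be a ball of radius at most $r+5$.

Suppose first that $A$ is real. Then $\cD_A^2$ is the magnetic Laplacian plus a matrix potential bounded by $C_0N$. The diamagnetic inequality gives $\tr(\one_\B e^{-s\cD_A^2}\one_\B)\le Cs^{-2}e^{C_0sN}$ for $0<s\le1$. The choice $s=(1+\epsilon+N)^{-1}$ yields
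\[
\tr\big(\one_\B\,\one(\cD_A^2\le\epsilon)\,\one_\B\big)\le C(1+\epsilon+N)^2\qquad(\epsilon\ge0).
\]
By Jensen's trace inequality,
\[
\|\one_\B\cR\|_5^5\le\tr\big(\one_\B(\cD_A^2+\tau^2)^{-5/2}\one_\B\big)\le C\int_0^\infty\frac{(1+\epsilon+N)^2}{(\epsilon+\tau^2)^{7/2}}\,\dd\epsilon\le C\eta .
\]
For complex $A$, a Neumann series shows that $\cR$ is $(\cD_{\Re A}+i\tau)^{-1}$ times an operator of norm at most $2$. So this bound persists, and $\|\cR\|\le2$.

Let $\B'$ be the concentric ball with radius larger by one. Let $\theta$ be a Lipschitz cut-off equal to one on $\B$ and to zero outside $\B'$. Then $\one_\B\cR=\one_\B\cR(\theta+[\cD_0,\theta]\cR)$, and H\"older's inequality gives
\[
\|\one_\B\cR^k\|_{5/k}\le C\eta^{1/5}\|\one_{\B'}\cR^{k-1}\|_{5/(k-1)}\qquad(2\le k\le5).
\]
Hence $\|\one_{Q_x}\cR^5\|_1\le C\eta$. Integration by parts gives $\varphi[A]=\cR^5\big((i\partial_t+i\tau)^5\varphi\big)[A]$, and we conclude with \eqref{eq:group}.
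\end{proof}

\subsection{An expansion over paths}
A \emph{path} of length $|\omega|=n\ge0$ is a sequence $\omega=(x_0,\dots,x_n)$ in $\mathcal N_0$ with $\dist(x_{l-1},x_l)\le3r$. We put $O_\omega=\bigcup_l\B(x_l,3r)$.

\begin{lem}\label{lem:paths}
There are holomorphic functions $\Gamma_\omega$ on $\{\|A\|_{C^1}<\infty,\ \|\Im A\|_\infty<1/2\}$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma_\omega(0)=0$ and $|\Gamma_\omega(A)|\le Ce^{-r|\omega|/2}(1+\|A\|_{C^1}^2)$.
\item[(ii)] $\Gamma_\omega(A)=\Gamma_\omega(A')$ if $A-A'=\dd\theta$ on $O_\omega$ for some $\theta\in C^\infty(\M,\R)$.
\item[(iii)] For $A\in C_c^\infty(\M,\R^4)$, the operator in \eqref{eq:Gamma} is trace class, and $\Gamma(A)=\Gamma(-A)=\sum_\omega\Gamma_\omega(A)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\sum c_j=0$, we have
\[
g(s)=\int_\R e^{ist}w(t)\,\dd t,\qquad w(t)=\frac1{2|t|}\sum_{j}c_je^{-m_j|t|}.
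\]
By \eqref{eq:PV}, the function $w_*(t)=\sum_jc_j\cosh(m_jt)/(2|t|)$ is $|t|^3$ times a smooth function, and $w-w_*$ is smooth. Let $\zeta\in C_c^\infty(-1,1)$ be equal to one on $[-1/2,1/2]$. For $k\ge0$ put $\psi_k(t)=(\zeta(2^kt)-\zeta(2^{k+1}t))w_*(t)$. Then $\psi_k$ is supported in $|t|\le2^{-k}$, and $|\psi_k^{(l)}|\le C2^{k(l-3)}$ for $l\le5$. The function $w-\zeta w_*$ is smooth, and it decays like $e^{-|t|}$ together with its derivatives. A partition of unity writes it as $\sum_{n\in\Z}\varphi_n(t-nr)$, with $\varphi_n\in C_c^\infty(-r,r)$ and $\|\varphi_n\|_{C^5}\le Ce^{-r|n|}$. For real $A$ we obtain the norm convergent expansion
\[
g(\cD_A)=\sum_{k\ge0}\psi_k[A]+\sum_{n\in\Z}\varphi_n[A]\,U_A(r)^n .
\]
We insert $\sum_x\one_{Q_x}=1$ between the factors. By finite propagation speed, $\one_{Q_{x_0}}g(\cD_A)$ is the sum, over the paths starting at $x_0$, of
\[
\mathcal T_\omega(A)=\begin{cases}
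\one_{Q_{x_0}}\big(\varphi_0[A]+\sum_k\psi_k[A]\big),&n=0,\\[2pt]
\sum_\pm\one_{Q_{x_0}}\varphi_{\pm n}[A]\,\one_{Q_{x_1}}U_A(\pm r)\cdots\one_{Q_{x_n}}U_A(\pm r),&n\ge1.
\end{cases}
\]
We claim that, if $\|\Im A\|_\infty<1/2$ and $N=\|A\|_{C^1}$, then
\begin{equation}\label{eq:Tomega}
\|\mathcal T_\omega(A)-\mathcal T_\omega(0)\|_1\le Ce^{-rn/2}(1+N^2).
\end{equation}
For the terms containing $\varphi_{\pm n}$, this follows from \eqref{eq:group} and Lemma~\ref{lem:trace} with $\tau=1$. For $\psi_k$, the lemma with $\tau=2^k$ gives
\begin{equation}\label{eq:psik}
\|\one_{Q_x}\psi_k[A]\|_1\le C(1+2^{-4k}\|\nabla A\|_\infty^2)\qquad\text{if }\|\Im A\|_\infty\le2^{k-1}.
\end{equation}
The terms with $2^{k-1}\le N$ therefore contribute at most $C(1+N^2)$. If $2^{k-1}>N>0$, then \eqref{eq:psik} shows that $z\mapsto\one_{Q_x}\psi_k[zA]$ is bounded by $C$ in trace norm on $|z|\le2^{k-1}/N$. A locally bounded trace-class-valued function with holomorphic matrix elements is holomorphic. The Schwarz lemma thus gives $\|\one_{Q_x}(\psi_k[A]-\psi_k[0])\|_1\le C2^{-k}N$. The sum over these $k$ is bounded, which proves \eqref{eq:Tomega}.

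The function $\Gamma_\omega(A)=\tr(\mathcal T_\omega(A)-\mathcal T_\omega(0))$ is holomorphic and satisfies (i). It depends only on the values of $A$ on a compact subset of $O_\omega$. In (ii) we may therefore assume that $\theta$ has compact support and that $A-A'=\dd\theta$ everywhere. Each term of $\mathcal T_\omega$, with $k$ fixed, is trace class and is conjugated by $e^{i\theta}$. This proves (ii).

If $A$ has compact support, the number of contributing paths of length $n$ is at most a constant times $(n+1)C_0^n$. For large $r$ the bounds \eqref{eq:Tomega} are thus summable. Finally, the matrices $\overline{\gamma_\mu}$ form a representation of the Clifford algebra equivalent to $\gamma_\mu$. Hence there is an antiunitary map of $\C^4$ commuting with all the $\gamma_\mu$. It conjugates $\cD_A$ into $-\cD_{-A}$. Since $g$ is real and even, $\Gamma(-A)=\Gamma(A)$.
\end{proof}

\subsection{A multiscale gauge}
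It remains to express $\Gamma_\omega(\chi*a)$ through $F=\dd a$, using only $O(|\omega|+1)$ sites. We take
\[
I=\{(k,x):k\ge0,\ x\in\mathcal N_k\}.
\]
Let $\chi_k=2^{-4k}\chi(2^{-k}\cdot)$ and $u_k=2^{-3k}u(2^{-k}\cdot)$, where $u(y)=\int_1^2s^{-5}y\,\chi(y/s)\,\dd s$. Then $\operatorname{div}u_k=\chi_k-\chi_{k+1}$. The potential $A^k$ with components $A^k_\nu=\sum_\mu u_k^\mu*F_{\mu\nu}$ satisfies
\begin{equation}\label{eq:gauge1}
A^k=(\chi_k-\chi_{k+1})*a-\dd\Big(\sum_\mu u_k^\mu*a_\mu\Big).
\end{equation}
For $i=(k,x)$ with $x=(x^0,\vec x)$, we put $F^k=\chi_k*F$. We define $\widetilde A^i$ by $\widetilde A^i_0=0$ and
\[
\widetilde A^i_\nu(y)=\int_{x^0}^{y^0}F^k_{0\nu}(t,\vec y)\,\dd t+\sum_{\mu=1}^3(y^\mu-x^\mu)\int_0^1sF^k_{\mu\nu}\big(x^0,\vec x+s(\vec y-\vec x)\big)\,\dd s\qquad(\nu\ge1).
\]
With $b=\chi_k*a$, differentiation shows that
\begin{equation}\label{eq:gauge2}
\widetilde A^i=\chi_k*a-\dd\theta,\qquad\theta(y)=\int_{x^0}^{y^0}b_0(t,\vec y)\,\dd t+(\vec y-\vec x)\cdot\int_0^1\vec b\big(x^0,\vec x+s(\vec y-\vec x)\big)\,\dd s .
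\end{equation}
If $\beta<\infty$ then $b_0=0$, so $\theta$ and $\widetilde A^i$ are well defined on $\M$. This is the only place where admissibility is used.

For each $k$ we take a smooth partition of unity $(\pi_{(k,x)})_{x\in\mathcal N_k}$, with $\pi_{(k,x)}$ supported in $\B(x,2r_k)$ and $|\partial^\alpha\pi_{(k,x)}|\le C_\alpha2^{-k|\alpha|}$. Let $\widetilde\pi_{(k,x)}$ be the sum of the $\pi_{(k,x')}$ with $\dist(x,x')\le7r_k$. It equals one on $\B(x,5r_k)$ and is supported in $\B(x,9r_k)$. The $\R^8$-valued function $H_i=(\pi_iA^k,\widetilde\pi_i\widetilde A^i)$ depends linearly on $F$, and
\begin{equation}\label{eq:Hi}
\|\partial^\alpha H_i\|_\infty\le C_\alpha2^{-k/2-k|\alpha|}\|F\|_{L^2(\B(x,10r_k))}.
\end{equation}
To see this, lift $F$ to a ball of radius $10r_k$ in $\R^4$. Each point of $\M$ has at most $C2^k$ lifts in this ball. By Cauchy-Schwarz, the $L^1$ norm of the lift is at most $C2^{5k/2}\|F\|_{L^2(\B(x,10r_k))}$. Now use $|\partial^\alpha u_k|+2^k|\partial^\alpha\chi_k|\le C_\alpha2^{-k(3+|\alpha|)}$.

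We expand $H_i$ in a real Fourier series on the cube of side $40r_k$ centred at $x$. If $\beta\le40r_k$, we replace its time side by the whole circle. All periods then lie between $\min(1,\beta_0)$ and $40r_k$. We number the modes by $p=1,2,\dots$, in order of increasing length of their label in $\Z^4$. The $p$-th mode has $C^1$ norm at most $Cp$. By \eqref{eq:Hi}, its coefficient is at most $Cp^{-6}2^{-k/2}\|F\|_{L^2(\B(x,10r_k))}$. We multiply the series by a cut-off equal to one on $\B(x,9r_k)$ and supported in $\B(x,13r_k)$. After normalising, we obtain
\begin{equation}\label{eq:Fourier}
H_i=2^{-k/4}\sum_{p\ge1}p^{-4}\,\xi_{i,p}(F)\,(e_{i,p},\widetilde e_{i,p}),\qquad
|\xi_{i,p}(F)|\le\epsilon_0\,2^{-k/4}p^{-1}\|F\|_{L^2(\B(x,10r_k))}.
\end{equation}
Here the $\xi_{i,p}$ are real linear forms, and $e_{i,p},\widetilde e_{i,p}$ are real potentials supported in $\B(x,13r_k)$ with $C^1$ norm at most $C$. At the price of enlarging $C$, we may take for $\epsilon_0$ any small absolute constant. The balls of a given scale have bounded overlap. Hence $LF=(\xi_j(F))_{j\in J}$ extends to a map $L:\cH\to\ell^2(J,\R)$ with $\|L\|\le1$.

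Let $\omega=(x_0,\dots,x_n)$ be a path, and let $k_*\ge0$ be the least integer with $2^{k_*}\ge n+1$. Choose $i_*=(k_*,x_*)\in I$ with $\dist(x_*,x_0)\le r_{k_*}$, so that $O_\omega\subset\B(x_*,4r_{k_*})$. We set
\[
X_\omega=\{i_*\}\cup\{(k,x)\in I:k<k_*,\ \B(x,2r_k)\cap O_\omega\ne\emptyset\}.
\]
Cutting $\omega$ into pieces of $2^k$ steps shows that $X_\omega$ has at most $C_0(n+1)2^{-k}$ sites of scale $k$. Hence $|X_\omega|\le C_0(n+1)$. Conversely, if $(k,x)\in X_\omega$ then $\dist(x,x_0)\le7(n+1)r$. So a given site belongs to $X_\omega$ for at most $C_0^{n+1}$ paths of length $n$. Define
\[
A^\omega(\xi)=2^{-k_*/4}\sum_pp^{-4}\xi_{i_*,p}\,\widetilde e_{i_*,p}+\sum_{i=(k,x)\in X_\omega\setminus\{i_*\}}2^{-k/4}\sum_pp^{-4}\xi_{i,p}\,e_{i,p}.
\]
By bounded overlap, $\|A^\omega(\xi)\|_{C^1}\le|\xi|_{X_\omega}/(2\delta)$ with $\delta=1/C$. On $O_\omega$ we have $A^\omega(LF)=\widetilde A^{i_*}+\sum_{k<k_*}A^k$. By \eqref{eq:gauge1} and \eqref{eq:gauge2}, this differs from $\chi*a$ by a gradient. Lemma~\ref{lem:paths} therefore gives
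\[
\Gamma(\chi*a)=\sum_\omega W_\omega(LF),\qquad W_\omega(\xi)=\tfrac12\big[\Gamma_\omega(A^\omega(\xi))+\Gamma_\omega(-A^\omega(\xi))\big].
\]
The function $W_\omega$ is holomorphic for $|\Im\xi|_{X_\omega}<\delta$, and bounded there by $Ce^{-rn/2}(1+|\xi|_{X_\omega}^2)$. It is even and vanishes at $0$. Applying the Schwarz lemma to $z\mapsto W_\omega(z\xi)$ when $|\xi|_{X_\omega}<\delta$ improves the bound to $Ce^{-rn/2}|\xi|^2_{X_\omega}$.

Finally, let $W_X=\sum_{\omega:X_\omega=X}W_\omega$ and $v_X=C\sum_{\omega:X_\omega=X}e^{-r|\omega|/4}$. Then $|W_X|\le v_X^2|\xi|_X^2$, and
\[
\sum_{X\ni i}v_Xe^{3|X|}\le C\sum_{n\ge0}C_0^{n+1}e^{3C_0(n+1)}e^{-rn/4}.
\]
This is finite once $r$ exceeds an absolute constant. Proposition~\ref{prop:local} is proved.\qed

\section{Even perturbations of Gaussian measures: uniform estimates}\label{sec:bounds}

From now on we work in the setting of Theorem~\ref{thm:3}, and $C$ denotes absolute constants. We write $\xi\cdot\xi'$ for the bilinear scalar product. For $b\in\ell^2(J,\R)$ we set
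\[
Z_E[\lambda,b]=\int_Ee^{-W(b+Lf)}\,\dd\mu_{E,\lambda}(f),\qquad\cS_E[\lambda,b]=\frac{Z_E[\lambda,b]}{Z_E[\lambda,0]},
\]
so that $\cS_E(\lambda,F)=\cS_E[\lambda,LF]$. For $\theta>0$ the function $W(\theta\,\cdot)$ is a $(\delta/\theta,\theta v)$-interaction, and replacing $(W,\lambda,b)$ by $(W(\theta\,\cdot),\lambda/\theta^2,b/\theta)$ leaves $Z_E$ unchanged. We may therefore assume that
\begin{equation}\label{eq:normal}
\delta=\rho+5,\qquad v=\frac1{32\rho^2},
\end{equation}
where $\rho\ge1$ is an absolute constant fixed in Lemma~\ref{lem:mixture}. We then take $R=1/10$.

\begin{prop}\label{prop:uniform}
For every finite-dimensional $E$, the function $Z_E[\cdot,0]$ has no zero in $\DD_R$. If $\|b\|,\|b'\|\le\varrho$, then
\begin{gather}
\cS_E[\cdot,b]\in\fB_R\big(Ce^{5\varrho^2},C(1+\varrho^2)\big),\qquad
\cG_{E,q}(\cdot,h)\in\fB_R\big(C^qq!\,\|P_Eh\|^{2q},C\big),\label{eq:uniform}\\
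|\cS_E[\lambda,b]-\cS_E[\lambda,b']|\le C\varrho\,e^{5\varrho^2}\|b-b'\|\qquad(\lambda\in\DD_R).\label{eq:Lipschitz}
\end{gather}
\end{prop}

Limits will be taken with the following elementary fact.

\begin{lem}\label{lem:compact}
Let $(u^N)$ be a sequence in $\fB_R(\kappa,\sigma)$. Assume that it converges pointwise on $(0,R)$, or that each of its coefficients converges. Then $u^N$ converges locally uniformly to some $u\in\fB_R(\kappa,\sigma)$, and $u^N_k\to u_k$ for every $k$.
\end{lem}

\begin{proof}
We have $|u^N|\le\kappa$ and $|u^N_k|\le\kappa\sigma^kk!$. By Montel's theorem, every subsequence has a further subsequence along which the functions and all the coefficients converge, and \eqref{eq:Gevrey} passes to the limit. An element of $\fB_R(\kappa,\sigma)$ is determined by its values on $(0,R)$ and, by \eqref{eq:Borel}, also by its coefficients. So the limit is unique.
\end{proof}

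Until the last step of Section~\ref{sub:proof} we assume that $I$ is finite and that $p$ takes finitely many values. No constant will depend on this truncation. A \emph{matrix} is a complex symmetric $J\times J$ matrix. Its real part is then also its Hermitian part. It is \emph{supported in} $Y$ if its entries vanish outside $J_Y\times J_Y$.

\subsection{A superposition of centred Gaussians}

\begin{lem}\label{lem:mixture}
If $\rho$ is a large enough absolute constant, there are complex measures $\nu_Y$, carried by the matrices $\Sigma$ supported in $Y$ with $\Re\Sigma\ge-1$, such that
\begin{equation}\label{eq:small}
\sup_{i}\sum_{Y\ni i}\int e^{|Y|+2\|\Sigma\|_1}\,\dd|\nu_Y|(\Sigma)\le\frac12
\end{equation}
and, for all real $\xi$,
\begin{equation}\label{eq:mixture}
e^{-W(\xi)}=\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}\int e^{-\frac12\xi\cdot\Sigma\xi}\,\dd\nu_Y(\Sigma).
\end{equation}
The sum runs over all families $\mathcal Y$ of pairwise disjoint non-empty subsets of $I$, including the empty family.
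\end{lem}

\begin{proof}
\emph{Step 1: Mayer expansion.} We expand $\prod_X(1+(e^{-W_X}-1))$ and group the sets $X$ into connected components, two sets being adjacent if they intersect. This gives $e^{-W}=\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}K_Y$, where $K_Y$ is the sum of $\prod(e^{-W_X}-1)$ over the connected families of distinct sets with union $Y$. Each $K_Y$ is even and vanishes at $0$. Since $v_X\le1$, we have $|e^{-W_X}-1|\le v_X\exp(2v_X|\xi|_X^2)$. Hence
\begin{equation}\label{eq:KY}
|K_Y(\xi)|\le k_Y\prod_{j\in J_Y}e^{2v|\xi_j|^2/p_j^4}\qquad(|\Im\xi|_Y<\delta),
\end{equation}
where $k_Y$ is the sum of $\prod v_X$ over the same families.

Consider the trees of sets rooted at $X$, of depth at most $d$, in which the children of a set are distinct and intersect it. Let $t_X^{(d)}$ be the sum of $\prod v_{X'}e^{2|X'|}$ over these trees. Then $t^{(d+1)}_X\le v_Xe^{2|X|}\exp(\sum_{X'\cap X\ne\emptyset}t^{(d)}_{X'})$, and induction gives $t_X^{(d)}\le v_Xe^{3|X|}$. Every connected family has a spanning tree, so
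\begin{equation}\label{eq:kY}
\sum_{Y\ni i}k_Ye^{2|Y|}\le\sum_{X\ni i}v_Xe^{3|X|}\le v .
\end{equation}

\emph{Step 2: Fourier transform.} Let $\mathrm{ev}_j$ be the operation of setting $\xi_j=0$. Then
\[
K_Y=\sum_{\emptyset\ne S\subset J_Y}K_{Y,S},\qquad K_{Y,S}=\prod_{j\in S}(1-\mathrm{ev}_j)\prod_{j\notin S}\mathrm{ev}_j\,K_Y .
\]
Suppose that $u$ is holomorphic on $|\Im t|<\delta p^2$, with $|u(t)|\le e^{2v|t|^2/p^4}$. Cauchy's estimate on discs of radius $\rho p^2$ and \eqref{eq:normal} give
\[
|u(t)-u(0)|\le\frac{2|t|}{\rho p^2}\,e^{|t|^2/8}\qquad(|\Im t|\le4).
\]
We apply this to \eqref{eq:KY} in each variable $\xi_j$, $j\in S$. We then multiply by $\prod_{j\in S}e^{-\xi_j^2/4}$, take the Fourier transform, and shift each contour to $\Im\xi_j=\pm4$. Since $K_{Y,S}$ is even, we obtain, for real $\xi$,
\begin{equation}\label{eq:cos}
K_{Y,S}(\xi)=e^{\frac14\sum_{j\in S}\xi_j^2}\int_{\R^S}\cos(y\cdot\xi)\,k_{Y,S}(y)\,\dd y,\qquad|k_{Y,S}(y)|\le k_Y\prod_{j\in S}\frac{Ce^{-4|y_j|}}{\rho p_j^2}.
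\end{equation}

\emph{Step 3: from cosines to Gaussians.} For $s>0$ let
\[
\Phi_s(z)=\sum_{k\ge0}\frac{s^{2k}}{(2k-1)!!\,z^{k+1}}=\frac1z\Big(1+\frac{s^2}z\int_0^1e^{s^2(1-u^2)/2z}\,\dd u\Big).
\]
Let $\mathcal C_s$ be the circle with diameter $[-1/2,s+1/2]$. Computing the residue at $0$ gives
\[
\cos(st)=\frac1{2\pi i}\oint_{\mathcal C_s}e^{-zt^2/2}\,\Phi_s(z)\,\dd z .
\]
On $\mathcal C_s$ we have $\Re z\ge-1/2$, $1/2\le|z|\le s+1/2$ and $\Re z^{-1}\le1/s$. Thus $\oint|\Phi_s|\,|\dd z|\le Ce^s$.

We insert this formula in \eqref{eq:cos}, with $s=|y|$ and $t=y\cdot\xi/|y|$. This writes $K_Y(\xi)$ as $\int e^{-\frac12\xi\cdot\Sigma\xi}\,\dd\nu_Y(\Sigma)$, where
\[
\Sigma=-\tfrac12\one_S+z\,\frac{yy^T}{|y|^2},\qquad\Re\Sigma\ge-1,\qquad\|\Sigma\|_1\le|S|+|y| .
\]
Since $|y|\le\sum_j|y_j|$, we find
\[
\int e^{2\|\Sigma\|_1}\,\dd|\nu_Y|\le k_Y\sum_{\emptyset\ne S\subset J_Y}\prod_{j\in S}\frac C{\rho p_j^2}\le k_Ye^{2C|Y|/\rho}.
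\]
For $\rho\ge2C$, estimate \eqref{eq:small} follows from \eqref{eq:kY}.
\end{proof}

\subsection{A positivity principle}
For an integer $n\ge0$ we consider the convex open set of matrices
\[
\Omega_n=\{M:\Re M>-5,\ \|M\|<n+4\}.
\]
We denote by $\partial_\Sigma$ the derivative in the direction $\Sigma$.

\begin{lem}\label{lem:positive}
Let $\nu_Y$ be any complex measures, carried by the matrices $\Sigma$ supported in $Y$ with $\Re\Sigma\ge-1$ and $\|\Sigma\|\le n$, such that
\begin{equation}\label{eq:small2}
\sup_i\sum_{Y\ni i}\int e^{|Y|+\|\Sigma\|_1}\,\dd|\nu_Y|(\Sigma)\le\frac12 .
\end{equation}
Let $D$ be holomorphic and without zeros on $\Omega_n$, with $|\partial_\Sigma D/D|\le\frac12\|\Sigma\|_1$ for every matrix $\Sigma$. For $\phi$ holomorphic on $\Omega_n$, put
\[
\cZ[\phi]=\sum_{\mathcal Y}\int(\phi D)\Big(\sum_{Y\in\mathcal Y}\Sigma_Y\Big)\prod_{Y\in\mathcal Y}\dd\nu_Y(\Sigma_Y).
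\]
Then $\cZ[1]\ne0$ and $|\cZ[\phi]/\cZ[1]|\le\sup_{\Omega_n}|\phi|$.
\end{lem}

\begin{proof}
Let $\Lambda\subset I$, and let $M\in\Omega_n$ be supported in $I\setminus\Lambda$. We define $\cZ_\Lambda[\phi](M)$ by the same formula, with all the $Y$ contained in $\Lambda$ and with $\phi D$ evaluated at $M+\sum\Sigma_Y$. This matrix is block diagonal, so it stays in a compact subset of $\Omega_n$. For $i\in\Lambda$,
\begin{equation}\label{eq:recursion}
\cZ_\Lambda[\phi](M)=\cZ_{\Lambda\setminus\{i\}}[\phi](M)+\sum_{i\in Y\subset\Lambda}\int\cZ_{\Lambda\setminus Y}[\phi](M+\Sigma)\,\dd\nu_Y(\Sigma).
\end{equation}
Let $\mathcal P$ be the set of holomorphic functions on $\Omega_n$ with positive real part. We prove by induction on $|\Lambda|$ that, for all such $M$, all $\phi\in\mathcal P$ and all $i\in\Lambda$,
\begin{equation}\label{eq:induction}
\cZ_\Lambda[\phi](M)\ne0,\qquad|\cZ_{\Lambda\setminus\{i\}}[\phi](M)|\le2\,|\cZ_\Lambda[\phi](M)| .
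\end{equation}
This is clear for $\Lambda=\emptyset$.

We first draw a consequence of \eqref{eq:induction}. Write $\langle\phi\rangle_{\Lambda,M}=\cZ_\Lambda[\phi](M)/\cZ_\Lambda[1](M)$. If $\phi\in\mathcal P$ and $\Re z\ge0$, then $\phi+z\in\mathcal P$, so $\langle\phi\rangle_{\Lambda,M}\ne-z$. This proves the first of the two statements
\begin{equation}\label{eq:state}
\Re\langle\phi\rangle_{\Lambda,M}>0\quad(\phi\in\mathcal P),\qquad|\langle\psi\rangle_{\Lambda,M}|\le\sup_{\Omega_n}|\psi|\quad(\psi\text{ holomorphic}).
\end{equation}
The second follows from the first, applied to $c-e^{i\alpha}\psi$ with $c>\sup|\psi|$ and $\alpha\in\R$.

Assume now \eqref{eq:induction} for all proper subsets of $\Lambda$. Fix $\phi\in\mathcal P$, a set $Y$ with $i\in Y\subset\Lambda$, and $\Sigma\ne0$ in the support of $\nu_Y$. For complex $t$ with $\dist(t,[0,1])<4/\|\Sigma\|$, the block diagonal matrix $M+t\Sigma$ lies in $\Omega_n$ and is supported outside $\Lambda\setminus Y$. We factorise
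\[
\cZ_{\Lambda\setminus Y}[\phi](M+t\Sigma)=u(t)\,\zeta(t),\qquad u(t)=\langle\phi\rangle_{\Lambda\setminus Y,M+t\Sigma},\quad\zeta(t)=\cZ_{\Lambda\setminus Y}[1](M+t\Sigma).
\]
By \eqref{eq:state}, $u$ is holomorphic with positive real part. Such a function satisfies $|u'|\le2\Re u/s$ at the centre of a disc of radius $s$. Hence $|u'/u|\le\frac12\|\Sigma\|$ on $[0,1]$. Again by \eqref{eq:state},
\[
|\zeta'(t)/\zeta(t)|=\big|\langle\partial_\Sigma D/D\rangle_{\Lambda\setminus Y,M+t\Sigma}\big|\le\tfrac12\|\Sigma\|_1 .
\]
We integrate over $[0,1]$, and then put back the sites of $Y\setminus\{i\}$ one at a time with \eqref{eq:induction}. This gives
\[
|\cZ_{\Lambda\setminus Y}[\phi](M+\Sigma)|\le e^{\|\Sigma\|_1}|\cZ_{\Lambda\setminus Y}[\phi](M)|\le e^{\|\Sigma\|_1}2^{|Y|-1}|\cZ_{\Lambda\setminus\{i\}}[\phi](M)|,
\]
which also holds for $\Sigma=0$. By \eqref{eq:small2}, the sum in \eqref{eq:recursion} is at most half of the first term in modulus. This proves \eqref{eq:induction} for $\Lambda$. The lemma is \eqref{eq:state} with $\Lambda=I$ and $M=0$.
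\end{proof}

\subsection{Proof of Proposition~\ref{prop:uniform}}\label{sub:proof}

\emph{Step 1: the Gaussian integral.} Let $L_E$ be the restriction of $L$ to $E$, extended to the complexification. For $\sigma\ge4$ let
\[
\mathcal O_n=\DD_R\cup\{|\lambda|<s_n\},\qquad s_n=\frac1{\sigma(n+4)} .
\]
For $(\lambda,M)\in\mathcal O_n\times\Omega_n$ we define
\[
G=\lambda(1+\lambda L_E^*ML_E)^{-1},\qquad D=\det(1+\lambda L_E^*ML_E)^{-1/2},\qquad T=M-ML_EGL_E^*M,
\]
with the branch $D=1$ at $M=0$. On $\DD_R$ the Hermitian part of $\lambda^{-1}+L_E^*ML_E$ exceeds $5$, so $\|G\|\le1/5$. For $|\lambda|<s_n$ a Neumann series gives $\|G\|\le2|\lambda|$. Thus $G$, $D$ and $T$ are holomorphic, $\|G\|\le1$, and
\[
|\partial_\Sigma D/D|=\tfrac12|\tr(GL_E^*\Sigma L_E)|\le\tfrac12\|\Sigma\|_1 .
\]
Put $\phi_b=e^{-\frac12b\cdot Tb}$ and $\phi_{h,q}=(2q-1)!!\,(P_Eh\cdot GP_Eh)^q$. For $\lambda\in\DD_R$,
\begin{equation}\label{eq:Gauss}
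\begin{split}
\int_Ee^{-\frac12(b+Lf)\cdot M(b+Lf)}\,\dd\mu_{E,\lambda}(f)&=\phi_bD,\\
\int_E\langle h,f\rangle^{2q}e^{-\frac12Lf\cdot MLf}\,\dd\mu_{E,\lambda}(f)&=\phi_{h,q}D .
\end{split}
\end{equation}
On $\mathcal O_n\times\Omega_n$, with $\sigma=4$, we have
\begin{equation}\label{eq:phih}
|\phi_{h,q}|\le2^qq!\,\|P_Eh\|^{2q}.
\end{equation}

To estimate $\phi_b$ for $\|b\|\le\varrho$, we take $\sigma=4(1+\varrho^2)$. For $\lambda\in\DD_R$ let $f_*=-GL_E^*Mb$ and $\xi_*=b+L_Ef_*$. Then $Tb=M\xi_*$ and $L_E^*M\xi_*=-\lambda^{-1}f_*$. Since $b$ is real, $b\cdot Tb=\overline{\xi_*}\cdot M\xi_*+\lambda^{-1}\|f_*\|^2$. Consequently
\[
\Re(b\cdot Tb)\ge-5\|\xi_*\|^2+10\|f_*\|^2\ge-10\varrho^2 .
\]
For $|\lambda|<s_n$ we have instead $\Re(b\cdot Tb)\ge-5\varrho^2-2s_n(n+4)^2\varrho^2\ge-5\varrho^2-(n+4)/2$. In both cases $\|T\|\le2(n+4)^2$. Hence, on $\mathcal O_n\times\Omega_n$,
\begin{equation}\label{eq:phib}
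|\phi_b|\le e^{5\varrho^2+1+n/4},\qquad|\phi_b-\phi_{b'}|\le C\varrho\,e^{5\varrho^2+n/2}\|b-b'\| .
\end{equation}

\emph{Step 2: factorial bounds.} Let $\nu_Y$ be the measures of Lemma~\ref{lem:mixture}, and let $\nu_Y^n$ be their restrictions to $\{\|\Sigma\|\le n\}$. Let $\cZ^n$ be the corresponding functional of Lemma~\ref{lem:positive}, and $\langle\phi\rangle_n=\cZ^n[\phi]/\cZ^n[1]$. Suppose that $\phi(\lambda,M)$ is holomorphic, with
\begin{equation}\label{eq:hyp}
|\phi|\le\kappa e^{n/2}\quad\text{on }\mathcal O_n\times\Omega_n,\text{ for every }n\ge0 .
\end{equation}
We claim that $\langle\phi\rangle_n$ converges on $\DD_R$ to an element of $\fB_R(C\kappa,C\sigma)$.

Let $n\ge1$. The measure $\nu_Y^n-\nu_Y^{n-1}$ is carried by $\{\|\Sigma\|_1>n-1\}$. By \eqref{eq:small}, the measures $\nu_Y^{n-1}+z(\nu_Y^n-\nu_Y^{n-1})$ therefore satisfy \eqref{eq:small2} for $|z|\le e^{n-1}$. For $\lambda\in\mathcal O_n$, Lemma~\ref{lem:positive} shows that the corresponding average of $\phi$ is holomorphic in $z$ and bounded by $\kappa e^{n/2}$. By the Schwarz lemma, $\Delta_n=\langle\phi\rangle_n-\langle\phi\rangle_{n-1}$ satisfies
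\[
|\Delta_n(\lambda)|\le6\kappa e^{-n/2}\qquad(\lambda\in\mathcal O_n).
\]
The same bound holds for $\Delta_0=\langle\phi\rangle_0$.

Each $\Delta_n$ is holomorphic on $\mathcal O_n$, so its Taylor coefficients at $0$ obey $|\Delta_{n,k}|\le6\kappa e^{-n/2}s_n^{-k}$. It follows that, for all $\lambda\in\mathcal O_n$ and $N\ge0$,
\[
\Big|\Delta_n(\lambda)-\sum_{k<N}\Delta_{n,k}\lambda^k\Big|\le18\kappa e^{-n/2}\big(2|\lambda|/s_n\big)^N .
\]
Indeed, for $|\lambda|\le s_n/2$ one sums the tail of the Taylor series, and otherwise one bounds each term on the left separately. Since $(n+4)^N\le4^NN!\,e^{(n+4)/4}$, the sum over $n$ of the right-hand side is at most $C\kappa(8\sigma)^NN!\,|\lambda|^N$. This proves the claim.

\emph{Step 3: removal of the truncations.} Let $\Xi_n(\xi)$ be the right-hand side of \eqref{eq:mixture} with $\nu^n$ in place of $\nu$. It converges to $e^{-W(\xi)}$, and it is bounded by $e^{\|\xi\|^2/2}$ times a constant independent of $n$. By \eqref{eq:Gauss} and dominated convergence,
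\[
\cZ^n[\phi_b]=\int_E\Xi_n(b+Lf)\,\dd\mu_{E,\lambda}(f)\longrightarrow Z_E[\lambda,b]
\]
locally uniformly on $\DD_R$, and similarly for $\phi_{h,q}$. The functions $\cZ^n[1]$ have no zeros, and $Z_E[\lambda,0]\to1$ as $\lambda\downarrow0$. By Hurwitz's theorem $Z_E[\cdot,0]$ has no zero in $\DD_R$. So $\langle\phi_b\rangle_n\to\cS_E[\cdot,b]$ and $\langle\phi_{h,q}\rangle_n\to\cG_{E,q}(\cdot,h)$. By \eqref{eq:phih} and \eqref{eq:phib}, Step 2 applies to $\phi_{h,q}$, $\phi_b$ and $\phi_b-\phi_{b'}$. This proves the proposition for finite $J$.

In general, let $I_N$ be finite sets increasing to $I$, and let $J_N=I_N\times\{1,\dots,N\}$. The functions $W^N(\xi)=\sum_{X\subset I_N}W_X(\one_{J_N}\xi)$ are $(\delta,v)$-interactions in finitely many variables. They converge pointwise to $W$, and $|W^N(\xi)|\le v^2\|\xi\|^2$. The integrals over $E$ therefore converge locally uniformly on $\DD_R$. Hurwitz's theorem and Lemma~\ref{lem:compact} complete the proof.\qed

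\section{The infinite-volume limit: proof of Theorem~\ref{thm:3}}\label{sec:limit}

We keep the normalisation \eqref{eq:normal}. By Proposition~\ref{prop:uniform} and Lemma~\ref{lem:compact}, it is enough to take the limit in each order of perturbation theory. The Feynman sums need not converge absolutely. We rewrite them as averages of products of bounded operators.

Let $\xi$ be real. Apply Cauchy's estimate to $W_X(\xi+\sum_{l\le k}t_lp_{j_l}^2\mathsf e_{j_l})$ on the polydisc $|t_l|\le\delta/(2k)$, where $(\mathsf e_j)$ is the canonical basis of $\ell^2(J)$. Summing over the indices gives
\begin{equation}\label{eq:l1}
\sum_{j_1,\dots,j_k}|\partial_{j_1}\cdots\partial_{j_k}W_X(\xi)|\le C_k\,v_X^2\,|X|^k(1+|\xi|_X)^2 .
\end{equation}

\begin{lem}\label{lem:factor}
For each $q\ge1$ there are random operators $\Theta_1,\dots,\Theta_q$ on $\ell^2(J,\C)$, with norms bounded by a deterministic constant, such that
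\[
W^{(2q)}(0)[\xi^1,\dots,\xi^{2q}]=\mathbb E\prod_{l=1}^q\xi^{2l-1}\cdot\Theta_l\,\xi^{2l}\qquad(\xi^1,\dots,\xi^{2q}\in\ell^2(J,\C)).
\]
\end{lem}

\begin{proof}
Let $w_X(j_1,\dots,j_{2q})=\partial_{j_1}\cdots\partial_{j_{2q}}W_X(0)$, and discard the sets $X$ with $w_X=0$. Mark each $X$ independently with probability $v_X$. Call $X$ \emph{isolated} if it is marked and meets no other marked set. This event has probability $\pi_X\ge v_Xe^{-2v|X|}$. By \eqref{eq:l1} and $v_X\le e^{-3|X|}$, the numbers $\alpha_X=\|w_X\|_{\ell^1}/\pi_X$ are bounded uniformly in $X$.

Independently for each $X$, draw an index $\mathbf j^X=(j^X_1,\dots,j^X_{2q})$ with probability proportional to $|w_X|$. Then draw unit complex numbers $z_{X,1},\dots,z_{X,q}$ uniformly, subject to the condition that their product is the phase of $w_X(\mathbf j^X)$. Put
\[
\Theta_l=\sum_{X\text{ isolated}}\alpha_X^{1/q}\,z_{X,l}\;\mathsf e_{j^X_{2l-1}}\mathsf e_{j^X_{2l}}^T .
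\]
Isolated sets are disjoint, so $\|\Theta_l\|\le\sup_X\alpha_X^{1/q}$. We expand the product in the statement into an absolutely convergent sum over $X_1,\dots,X_q$. Averaging over the phases removes every term except those with $X_1=\dots=X_q$. The remaining average is $\sum_XW_X^{(2q)}(0)[\xi^1,\dots,\xi^{2q}]$.
\end{proof}

\begin{lem}\label{lem:graphs}
If $P_{E_N}$ converges strongly and $b$ has finite support, then every coefficient of $\cS_{E_N}[\cdot,b]$ converges.
\end{lem}

\begin{proof}
Let $\widetilde W=W(b+\cdot)-W$. Only the sets $X$ meeting a fixed finite set contribute to $\widetilde W$. By \eqref{eq:l1}, each Taylor tensor $\widetilde W^{(l)}(0)$ belongs to $\ell^1(J^l)$.

We expand the finite-dimensional integrals defining $\cS_E[\lambda,b]$ as $\lambda\downarrow0$ and apply Wick's theorem. The coefficient of $\lambda^k$ is $e^{-W(b)}$ times a finite linear combination, independent of $E$, of amplitudes of graphs with $k$ lines. Each line carries the finite-rank operator $\mathsf C_E=LP_EL^*$. Each vertex carries either a tensor $W^{(2q)}(0)$, since $W$ is even, or a tensor $\widetilde W^{(l)}(0)$. Division by $Z_E[\lambda,0]$ removes the graphs in which some connected component has no $\widetilde W$-vertex.

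Fix a graph with at least one line, and fix the indices at its $\widetilde W$-vertices. Merge all these vertices into one root. The resulting graph is connected. Every other vertex has even degree, hence so has the root. There is therefore an Euler circuit. Cutting it at the root gives a collection of paths which use each line once, and which pair the half-lines at every other vertex.

We apply Lemma~\ref{lem:factor} at each of these vertices, with this pairing and with independent copies of the random operators. The amplitude with fixed indices becomes the expectation of a product, over the paths, of numbers of the form
\[
\mathsf e_j\cdot\mathsf C_E\,\Theta\,\mathsf C_E\,\Theta'\cdots\mathsf C_E\,\mathsf e_{j'} .
\]
Here $\Theta,\Theta',\dots$ are among the random operators or their transposes. These numbers are bounded uniformly in $E$, $j$, $j'$ and the random data. They converge along $E_N$, because $\mathsf C_{E_N}$ converges strongly. We conclude by dominated convergence, first in the expectation and then in the $\ell^1$ sums over the fixed indices.
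\end{proof}

We can now finish the proof of Theorem~\ref{thm:3}. The absence of zeros is part of Proposition~\ref{prop:uniform}. By Lemmas~\ref{lem:graphs} and~\ref{lem:compact}, the functions $\cS_{E_N}[\cdot,b]$ converge when $b$ has finite support. By \eqref{eq:Lipschitz} they converge for every $b\in\ell^2(J,\R)$, to a limit $\cS[\cdot,b]$, and
\begin{equation}\label{eq:joint}
\cS_{E_N}[\lambda,b_N]\longrightarrow\cS[\lambda,b]\qquad\text{whenever }b_N\to b .
\end{equation}
Lemma~\ref{lem:compact} gives the convergence of the coefficients and the bound \eqref{eq:uniform} for the limit. Interlacing two sequences with the same $P$ shows that the limit depends only on $P$.

Let now $0<\lambda<R$. A translation in $E$ gives
\[
\frac1{Z_E(\lambda,0)}\int_Ee^{\langle h,f\rangle-V(f)}\,\dd\mu_{E,\lambda}(f)=e^{\lambda\|P_Eh\|^2/2}\,\cS_E[\lambda,\lambda LP_Eh].
\]
By \eqref{eq:joint}, these Laplace transforms converge for every $h\in\cH$. The continuity theorem for Laplace transforms gives the convergence of all joint laws and moments, and hence \eqref{eq:Laplace}. In particular, $\cG_{E_N,q}(\cdot,h)$ converges on $(0,R)$. Lemma~\ref{lem:compact} and \eqref{eq:uniform} then give the assertions of Theorem~\ref{thm:1} on $\cG_q$.

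Finally, by Wick's theorem, the first three coefficients of $\cG_{E,1}(\cdot,h)$ are
\[
0,\qquad\|P_Eh\|^2,\qquad-V''(0)[P_Eh,P_Eh].
\]
The form $V''(0)$ is bounded, so we may replace $P_E$ by $P$ in the limit. Estimate \eqref{eq:two} is \eqref{eq:Gevrey} with $n=3$, after enlarging $K$. Estimate \eqref{eq:massless} is \eqref{eq:Gevrey} with $n=2$, after decreasing $R$. Undoing the scaling \eqref{eq:normal} changes the constants only through $\delta$ and $v$. This proves Theorem~\ref{thm:3} and, with Proposition~\ref{prop:local}, Theorems~\ref{thm:1} and~\ref{thm:2}.\qed

\end{document}
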